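\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theoremHS}{Theorem of Hayman--Stewart}
\newtheorem*{theoremTM}{Theorem of Toppila--Miles}
\newtheorem*{theoremTHM}{Theorem of Toppila--Hayman--Miles}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\Sp{\mathbb S}
\def\hs{\mathfrak h}
\def\bb{\mathfrak b}
\let\geq\geqslant
\let\leq\leqslant
\let\eps\varepsilon

\begin{document}

\title{On the Hayman--Stewart theorem for quasiregular mappings and on two best constants in the theory of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n(r)$ be the largest, and $A(r)$ the mean, number of preimages of a point in the ball of radius $r$. Hayman and Stewart showed that $\liminf n(r)/A(r)\leq e$ for meromorphic functions. We extend their theorem to $K$-quasiregular mappings in every dimension $d$, with a constant depending only on $d$ and $K$. For $d=2$ the best constant is at least $K$. For meromorphic functions it is at least $4^{1/5}=1.3195\ldots$, whereas the previous lower bound was $80/79$. We also construct a meromorphic function with $T(r,f)>1.21\,T(r,f')$ for all large $r$. Here the previous factor was $1+7\cdot10^{-7}$.

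Bibliography: 17~items.
\end{abstract}

\noindent Keywords: quasiregular mappings, value distribution, counting function, Nevanlinna characteristic, subharmonic functions.

\section{Notations}\label{s1}

$\Sp^d$, $d\geq2$, is the round sphere, scaled so that its volume $\sigma$ is a unit measure. We identify $\Sp^2$ with $\overline\CC$.

A continuous mapping $f\colon\RR^d\to\Sp^d$ of class $W^{1,d}_{\rm loc}$ is \emph{$K$-quasiregular} if $|Df|^d\leq KJ_f$ almost everywhere. For $d=2$, $K=1$ these are the meromorphic functions. All such mappings are assumed to be nonconstant.

$\nu_a$ is the counting measure of the set $f^{-1}(a)$, with multiplicities, and $\mu$ is the measure with density $J_f$. We put
\begin{gather*}
n(r,a)=\nu_a(\{|z|\leq r\}),\qquad n(r)=\sup_a n(r,a),\\
A(r)=\int n(r,a)\,d\sigma(a)=\mu(\{|z|\leq r\}).
\end{gather*}

We need the following standard properties of quasiregular mappings (see~\cite{Ri93} and \cite[Chapter~14]{HKM}).

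(Q1) The mapping $f$ is open and discrete, $J_f>0$ almost everywhere, and $n(r)<\infty$.

(Q2) For nonnegative Borel functions $\phi$ and $\gamma$,
$$
\int\phi\cdot(\gamma\circ f)\,d\mu=\int\Bigl(\int\phi\,d\nu_b\Bigr)\gamma(b)\,d\sigma(b).
$$
If $\phi$ is continuous and compactly supported, then $\int\phi\,d\nu_b$ is continuous in $b$.

(Q3) For a smooth $(d-1)$-form $\omega$, we have $d(f^*\omega)=f^*(d\omega)$ in the sense of distributions.

(Q4) If $A(r)$ is bounded, then $f$ extends to a quasiregular mapping of $\RR^d\cup\{\infty\}$. This extension takes all values equally often.

$[g]_Q$ is the mean value of a function $g$ over a set $Q$, and $\langle g\rangle_r$ is its mean value over the circle $|z|=r$ in $\CC$. As usual, $s^+=\max\{s,0\}$, and $T(r,f)$ is the Nevanlinna characteristic.

\section{Statement of the problem and discussion}\label{s2}

Clearly $n(r)\geq A(r)$. We ask whether the reverse inequality holds, up to a constant factor, for some arbitrarily large radii. Define
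$$
\hs(d,K)=\sup_f\,\liminf_{r\to\infty}\frac{n(r)}{A(r)},
$$
where $f$ runs over all $K$-quasiregular mappings $\RR^d\to\Sp^d$. The first result on this quantity dates from 1954.

\begin{theoremHS}[\cite{HS}]
$\hs(2,1)\leq e$.
\end{theoremHS}

Hayman asked whether $e$ can be replaced by a smaller number, and in particular by~$1$ \cite[Problem~1.16]{HL}. The answers are as follows.

\begin{theoremTM}[\cite{To76}, \cite{Mi}]
$80/79\leq\hs(2,1)\leq e-10^{-28}$.
\end{theoremTM}

The proof of Hayman and Stewart starts from Jensen's formula. For quasiregular mappings there is no such formula with radial weights. Rickman~\cite{Ri76} estimated $n(r)$ for these mappings in terms of $A(\theta r)$ with $\theta>1$; see also~\cite{MR} for averages of $n(r,a)$. An estimate of this type says nothing about $n(r)/A(r)$ when $A(\theta r)/A(r)\to\infty$. This leaves the question whether the Hayman--Stewart theorem itself, with the same radius in both terms, holds for quasiregular mappings. We know of no earlier answer. Our first result settles the question, without any assumption on the growth of~$f$.

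\begin{theorem}\label{t1}
$\hs(d,K)<\infty$ for all $d\geq2$ and $K\geq1$.
\end{theorem}

The role of Jensen's formula is taken over by the weighted inequality~\eqref{jensen} below. Unlike the number $e$, the bound in Theorem~\ref{t1} cannot be an absolute constant. This is already so in the plane, even if only three fixed values are counted.

\begin{theorem}\label{t2}
Let $K\geq1$, let $N\geq2$ be an integer, and let
$$
1<\kappa_0<\bigl((N-1)K^2\bigr)^{1/N}.
$$
For any distinct points $a_0,\dots,a_N\in\overline\CC$, there is a $K$-quasiregular mapping $f\colon\CC\to\overline\CC$ of finite order such that
$$
\max_{0\leq j\leq N}n(r,a_j)\geq\kappa_0A(r)\quad\text{for all sufficiently large }r.
$$
In particular, the choices $N=2$ and $N=5$ give
$$
\hs(2,K)\geq K,\qquad \hs(2,1)\geq4^{1/5}=1.3195\ldots
$$
\end{theorem}

The method of Theorem~\ref{t2} also applies to Nevanlinna's problem of comparing a function with its derivative \cite[Problem~1.21]{HL}. Put
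$$
\bb=\sup_f\,\liminf_{r\to\infty}\frac{T(r,f)}{T(r,f')},
$$
where $f$ runs over all transcendental meromorphic functions. Nevanlinna's conjecture would have given $\bb=1$. Toppila disproved it by an entire function, and Hayman and Miles showed that $\bb$ is finite.

\begin{theoremTHM}[\cite{To77}, \cite{HM}]
$1+7\cdot10^{-7}\leq\bb\leq3e$.
\end{theoremTHM}

\begin{theorem}\label{t3}
For every $\tau\in(0,1]$,
$$
\bb\geq\frac{e\tau+1}{e\tau+e^{-\tau}}.
$$
In particular ($\tau=3/4$), there is a transcendental meromorphic function of finite order with $T(r,f)>1.21\,T(r,f')$ for all sufficiently large $r$.
\end{theorem}

We do not determine the exact values of $\hs(2,1)$ and $\bb$. Theorems~\ref{t2} and~\ref{t3} improve only the lower bounds, and we do not claim that the new ones are sharp.

The proofs borrow several ideas. Nonlinear potential theory was applied to the value distribution of quasiregular mappings by Eremenko and Lewis~\cite{EL}. A potential of the spherical volume, like the one in Section~\ref{s3}, is used by Bonk and Poggi-Corradini~\cite{BP}. The logarithmic test function is Moser's device. The last step in Section~\ref{s3} is a crude form of the growth lemma in~\cite{HS}. In Sections~\ref{s4} and~\ref{s5} we first prescribe subharmonic limit functions and then approximate them, as in Azarin's theory of limit sets~\cite{Az}. Quotients of the form~\eqref{quot} are classical in the inverse problem of Nevanlinna theory.

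\section{Proof of Theorem~\ref{t1}}\label{s3}

In this section $C$ denotes constants depending only on $d$ and $K$, and $C_f$ denotes constants that may also depend on $f$. None of them depends on the value $a\in\Sp^d$, which we fix for the moment.

By means of the conformal map $(x,\xi)\mapsto e^x\xi$, we regard $f$ as a $K$-quasiregular mapping of the cylinder $\RR\times S$, where $S$ is the unit sphere of $\RR^d$. We write $\mathbf n(x)=n(e^x)$ and $\mathbf A(x)=A(e^x)$.

\medskip
\emph{Step 1. Two integral inequalities.}
Let $v\geq0$ be the decreasing function of the distance from $a$ on $\Sp^d$ which vanishes at the antipode of $a$ and satisfies
\begin{equation}\label{flux}
\int_{\partial B}|\nabla v|^{d-1}=1-\sigma(B)
\end{equation}
for every geodesic ball $B$ centred at $a$. Then $v$ is of class $C^1$ away from $a$ and tends to $+\infty$ at $a$. The field $|\nabla v|^{d-2}\nabla v$ is smooth away from $a$ and has divergence $1$. Hence the corresponding $(d-1)$-form $\omega$ satisfies
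$$
d\omega=\mathrm{vol},\qquad dv\wedge\omega=|\nabla v|^d\,\mathrm{vol},
$$
where $\mathrm{vol}$ is the volume form of $\Sp^d$.

Put $u=v\circ f$ and $h=(|\nabla v|\circ f)\,|Df|$. Let $Y$ be the vector field corresponding to $f^*\omega$. Outside the discrete set $f^{-1}(a)$, property (Q3) and the distortion inequality give
\begin{equation}\label{struct}
\operatorname{div}Y=J_f,\qquad|\nabla u|\leq h,\qquad|Y|\leq h^{d-1},\qquad\nabla u\cdot Y\geq h^d/K.
\end{equation}

Let $\phi\geq0$ be a Lipschitz function with compact support, and let $t,m>0$. The function
$$
\phi^d\bigl((u+t)^{1-d}-(m+t)^{1-d}\bigr)^+
$$
vanishes near $f^{-1}(a)$, so we may test the first relation in~\eqref{struct} with it. This gives
$$
\frac{d-1}K\int_{u<m}\Bigl(\frac{\phi h}{u+t}\Bigr)^d
\leq d\int_{u<m}|\nabla\phi|\Bigl(\frac{\phi h}{u+t}\Bigr)^{d-1}+t^{1-d}\int\phi^d\,d\mu .
$$
Applying Young's inequality and letting $m\to\infty$, we obtain
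\begin{equation}\label{log}
\int\Bigl(\frac{\phi h}{u+t}\Bigr)^d\leq C\int|\nabla\phi|^d+Ct^{1-d}\int\phi^d\,d\mu .
\end{equation}

Next, let $\eta_m$ be a smooth nonincreasing function equal to $1$ on $[0,m]$ and to $0$ on $[m+1,\infty)$. The form $\eta_m(v)\omega$ is smooth on the whole sphere. Its differential is $(\eta_m(v)-\gamma_m)\,\mathrm{vol}$, where $\gamma_m=-\eta_m'(v)|\nabla v|^d\geq0$. Thus $\int\gamma_m\,d\sigma=\int\eta_m(v)\,d\sigma\to1$, and the supports of $\gamma_m$ shrink to $a$. By (Q3),
$$
\int\phi\cdot(\gamma_m\circ f)\,d\mu=\int\phi\,\eta_m(u)\,d\mu+\int\eta_m(u)\,\nabla\phi\cdot Y.
$$
Letting $m\to\infty$ and using (Q2), we get
\begin{equation}\label{count}
\int\phi\,d\nu_a\leq\int\phi\,d\mu+\int|\nabla\phi|\,h^{d-1}.
\end{equation}

\medskip
\emph{Step 2. Passing from one scale to the next.}
Fix $X\geq1$. For $\xi\in S$ and $\ell>0$, let $\Sigma(\xi,\ell)$ be the spherical cap of radius $\ell$ about $\xi$ if $\ell\leq1$, and the whole of $S$ if $\ell>1$. Consider the sets
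\begin{align*}
P&=[X-2\ell,\,X-\ell]\times\Sigma(\xi,\ell/2),\\
Q=Q(\xi,\ell)&=(X-4\ell,\,X-\ell/2)\times\Sigma(\xi,\ell),\\
Q^*&=(X-8\ell,\,X-\ell/4)\times\Sigma(\xi,2\ell).
\end{align*}
Put $\hat\ell=\max\{\ell,1\}$. The volumes of these three sets are comparable to $\ell^d\hat\ell^{1-d}$. For each of the pairs $P\subset Q$ and $Q\subset Q^*$, there is a function $0\leq\phi\leq1$ which equals $1$ on the smaller set, has compact support in the larger one, and satisfies $|\nabla\phi|\leq C/\ell$.

We use Trudinger's exponential integrability theorem~\cite{Tr} in the form
\begin{equation}\label{trud}
\int_Q|\nabla g|^d\leq E\hat\ell^{1-d}\quad\Longrightarrow\quad
\bigl[\exp(d^2|g-[g]_Q|)\bigr]_Q\leq C(d,E).
\end{equation}
The constant does not depend on $\ell$. Indeed, for $\ell\leq1$ the set $Q$, dilated by $1/\ell$, is uniformly bi-Lipschitz equivalent to a fixed Euclidean cylinder, and dilation preserves $\int|\nabla g|^d$. For $\ell>1$ we compress only the variable $x$, by the factor $\ell$. This turns $Q$ into a fixed domain and multiplies $\int|\nabla g|^d$ by at most $\ell^{d-1}$.

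Take $t=\hat\ell\,\mu(Q^*)^{1/(d-1)}>0$ and $g=\log(u+t)$. By~\eqref{log},
\begin{equation}\label{energy}
\int_Q|\nabla g|^d\leq\int_Q\Bigl(\frac h{u+t}\Bigr)^d\leq C\hat\ell^{1-d}.
\end{equation}
Applying this bound to the truncations of $g$, we see that $g\in W^{1,d}(Q)$. Let $\Gamma=\exp[g]_Q$. Then~\eqref{trud} gives
\begin{equation}\label{moments}
[(u+t)^s]_Q\leq C\Gamma^s,\qquad0\leq s\leq d^2.
\end{equation}
The set $Q'=Q(\xi,\ell)\cap Q(\xi,2\ell)$ has volume comparable to that of each of the two boxes. Hence $|[g]_{Q'}-[g]_Q|\leq C$ by~\eqref{trud}. Since $u\geq0$, Jensen's inequality yields
\begin{equation}\label{harnack}
\Gamma\leq C[u+t]_{Q'}\leq C\bigl([u]_{Q(\xi,2\ell)}+t\bigr).
\end{equation}
By~\eqref{count}, H\"older's inequality, \eqref{energy} and~\eqref{moments},
\begin{align}
\nu_a(P)&\leq\mu(Q)+\frac C\ell\Bigl(\int_Q(u+t)^{d(d-1)}\Bigr)^{\frac1d}
\Bigl(\int_Q\Bigl(\frac h{u+t}\Bigr)^d\Bigr)^{\frac{d-1}d}\notag\\
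&\leq\mu(Q)+C(\Gamma/\hat\ell)^{d-1}.\label{local}
\end{align}

Put $b(\xi,\ell)=\bigl([u]_{Q(\xi,\ell)}/\hat\ell\bigr)^{d-1}$. Combining \eqref{moments} for $s=1$ with \eqref{harnack} and~\eqref{local}, we find that
$$
\nu_a(P)+b(\xi,\ell)\leq C\bigl(b(\xi,2\ell)+\mu(Q^*)\bigr).
$$
We integrate this over $\xi\in S$ and divide by $\min\{\ell,1\}^{d-1}$, which is comparable to the area of each cap involved. With
$$
B(\ell)=\min\{\ell,1\}^{1-d}\int_Sb(\xi,\ell)\,d\xi,
$$
Fubini's theorem gives
$$
\nu_a\bigl([X-2\ell,X-\ell]\times S\bigr)+B(\ell)\leq2^p\bigl(B(2\ell)+\mathbf A(X-\ell/4)\bigr)
$$
for some integer $p=p(d,K)\geq2$. Therefore the quantity $\Theta(\ell)=n(e^{X-\ell},a)+B(\ell)$ satisfies
\begin{equation}\label{rec}
\ell^p\,\Theta(\ell)\leq(2\ell)^p\,\Theta(2\ell)+(2\ell)^p\mathbf A(X-\ell/4).
\end{equation}

\medskip
\emph{Step 3. The largest scale.}
We claim that
\begin{equation}\label{base}
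\Theta(\ell)\leq C_f\quad\text{for }2X<\ell\leq4X.
\end{equation}
For such $\ell$ we have $n(e^{X-\ell},a)\leq n(1)$ and $Q\subset(-4\ell,0)\times S$. Now put $g=\log(u+\ell)$. By (Q2), the coarea formula and~\eqref{flux},
\begin{equation}\label{energy0}
\int_{x<0}|\nabla g|^d\leq Kn(1)\int\frac{|\nabla v|^d\,d\sigma}{(v+\ell)^d}
\leq Kn(1)\int_0^\infty\frac{ds}{(s+\ell)^d}\leq C_f\ell^{1-d}.
\end{equation}

Fix two closed balls in $(-1,0)\times S$ with disjoint images under $f$. Whatever $a$ is, $u\leq C_f$ on one of them. By~\eqref{energy0} and Poincar\'e's inequality, the mean of $g$ over $(-1,0)\times S$ is at most $\log\ell+C_f$.

By~\eqref{energy0} and H\"older's inequality, the integral of $|\nabla g|$ over $(-4\ell,0)\times S$ is at most $C_f$. So the means of $g$ over the spheres $\{x\}\times S$, $-4\ell<x<0$, differ from one another by at most $C_f$. Hence $[g]_Q\leq\log\ell+C_f$. Now \eqref{trud} and~\eqref{energy0} give $[u]_Q\leq C_f\ell$, which proves~\eqref{base}.

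\medskip
\emph{Step 4. A substitute for Jensen's formula.}
Let $0\leq x<X$. We apply~\eqref{rec} with $\ell=2^j(X-x)$, $j=0,1,\dots$, as long as $\ell\leq2X$, and finish with~\eqref{base}. Since $\mathbf A$ is nondecreasing,
$$
(2\ell)^p\mathbf A(X-\ell/4)\leq C\int_{\ell/8}^{\ell/4}s^{p-1}\mathbf A(X-s)\,ds.
$$
The intervals of integration are disjoint and lie in $(0,X)$. Summing and taking the supremum over $a$, we arrive at
\begin{equation}\label{jensen}
(X-x)^p\,\mathbf n(x)\leq C\int_0^X(X-y)^{p-1}\mathbf A(y)\,dy+C_fX^p
\end{equation}
for all $X\geq1$ and $0\leq x<X$.

\medskip
\emph{Step 5. Choice of the radii.}
If $A$ is bounded, then $n(r)/A(r)\to1$ by (Q4). Let $A$ be unbounded, and suppose that $\mathbf n(x)\geq\kappa\mathbf A(x)$ for some $\kappa>0$ and all $x\geq x_0$. We may assume that $x_0\geq1$ and that $\mathbf A(x_0)$ exceeds the constant $C_f$ in~\eqref{jensen}. The function
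$$
\Phi(X)=\int_{x_0}^X(X-y)^{p-1}\mathbf A(y)\,dy,\qquad X\geq x_0,
$$
is convex, of class $C^1$, and increases to infinity. For $X\geq2x_0$ we have $\Phi(X)\geq\mathbf A(x_0)(X/2)^p/p$. Thus a multiple of $\Phi(X)$ absorbs both the last term in~\eqref{jensen} and the integral over $(0,x_0)$. It follows that
$$
\mathbf A(x)\leq\frac{C_1\Phi(X)}{\kappa(X-x)^p},\qquad x_0\leq x<X,\quad X\geq2x_0,
$$
where $C_1=C_1(d,K)$. Consequently, for $2x_0\leq X'<X$,
$$
\Phi'(X')\leq\frac{C_1\Phi(X)}\kappa\int_0^\infty\frac{(p-1)s^{p-2}\,ds}{(s+X-X')^p}
=\frac{C_1\Phi(X)}{\kappa(X-X')}.
$$
Define $X_k$ by $\Phi(X_k)=2^k$. By convexity, for all large $k$,
$$
\frac{2^{k-1}}{X_k-X_{k-1}}\leq\Phi'(X_k)\leq\frac{C_12^{k+1}}{\kappa(X_{k+1}-X_k)}.
$$
Hence $X_{k+1}-X_k\leq(4C_1/\kappa)(X_k-X_{k-1})$. Since $X_k\to\infty$, this forces $\kappa\leq4C_1$. Theorem~\ref{t1} is proved.

\section{Proof of Theorem~\ref{t2}}\label{s4}

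We begin with an approximation statement, which will also be used in Section~\ref{s5}. Fix $q>1$ and $\lambda>0$. Call a continuous function $V$ on $\CC$ \emph{homogeneous} if $V(qz)=q^\lambda V(z)$. For a subharmonic function $U$, put $U_{[k]}(z)=q^{-k\lambda}U(q^kz)$. For an entire function $G$, write $G\sim V$ if $(\log|G|)_{[k]}\to V$ in $L^1_{\rm loc}(\CC)$ as $k\to\infty$. Multiplying $G$ by a nonzero constant, or translating its argument, preserves this relation.

\begin{lemma}
Let $V$ and $V_j$ be homogeneous.

$1^\circ$. Suppose that the functions $U_{[k]}$ are locally uniformly bounded above and converge to $V$ locally in measure. Then they converge in $L^1_{\rm loc}$, their Riesz measures converge weakly to that of $V$, and
$$
U(z)\leq V(z)+o(|z|^\lambda),\qquad\langle U\rangle_r=\langle V\rangle_r+o(r^\lambda)
$$
as $|z|,r\to\infty$.

$2^\circ$. If $V$ is subharmonic, then there is an entire function $G\sim V$.

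$3^\circ$. Let $G_j\sim V_j$ for finitely many $j$, where $V_j\neq V_l$ almost everywhere for $j\neq l$. Then $\sum_jG_j\sim\max_jV_j$.
\end{lemma}

\begin{proof}
Statement $1^\circ$ follows from the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem~4.1.9]{Ho1}. For the circular means, note that they are convex in $\log r$, so their convergence in $L^1_{\rm loc}$ is locally uniform.

For $2^\circ$ we use Yulmukhametov's theorem~\cite{Yu}: if $V$ is subharmonic of finite order, then there is an entire function $G$ with $\log|G(z)|-V(z)=O(\log|z|)$ as $z\to\infty$ outside a union of disks with finite sum of radii. By the maximum principle, $\log|G(z)|\leq O(|z|^\lambda)$ for all large $z$, so $1^\circ$ applies.

In $3^\circ$, one term dominates the others outside a set whose measure, after rescaling, tends locally to zero. Hence $1^\circ$ applies again.
\end{proof}

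\emph{Step 1. A system of convex functions.}
Choose $\kappa>\kappa_0$ and $M$ so that
$$
\gamma:=\kappa^N<(N-1)M,
$$
where $M=1$ if $K=1$, and $1<M<K^2$ if $K>1$. Put
$$
\tau=\frac N{\gamma+1},\qquad\tau'=\frac{NM}{\gamma+M}\in(1,N),
$$
and fix $0<\eps<\min\{1,\tau'-1\}$. The linear functions
$$
L_i(t)=\kappa^i\Bigl(t-i-1+\frac{\gamma N}{\gamma-1}\Bigr),\qquad i\in\ZZ,
$$
satisfy
\begin{equation}\label{lines}
L_{i+N}(t)-L_i(t)=(\gamma-1)\kappa^i(t-i-1).
\end{equation}
For $0\leq s<N$ and $0\leq j\leq N$, define
$$
\Phi_{s,j}=\max\{L_i:\ i\equiv s\ (\mathrm{mod}\ N),\ \ i\equiv j\ (\mathrm{mod}\ N+1)\},
$$
$$
\Phi_s=\max_j\Phi_{s,j},\qquad\Phi_s^j=\max_{l\neq j}\Phi_{s,l}.
$$
All these functions are positive, convex and piecewise linear. A shift of $t$ by $N(N+1)$ multiplies them by $\kappa^{N(N+1)}$, so they and their derivatives are $O(\kappa^t)$ on $\RR$. For $j\neq l$, the functions $\Phi_{s,j}$ and $\Phi_{s,l}$ have no common slope, so they agree only on a discrete set.

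Let $i\equiv s\pmod N$ and $i+1-N<t<i+1$. By~\eqref{lines}, the sequence $L_{i+kN}(t)$ increases for $k\leq0$ and decreases for $k\geq0$. Thus $\Phi_s(t)=L_i(t)$. Again by~\eqref{lines}, $L_{i+N}(t)>L_{i-N}(t)$ exactly when $t>i+1-\tau$. For such $t$, the second largest term of the sequence is $L_{i+N}(t)$.

Let $\psi_s$ be the increasing homeomorphism of $\RR$ determined by
$$
\psi_s(i+1)=i+1,\qquad\psi_s(i+1-\tau')=i+1-\tau\qquad(i\equiv s\ (\mathrm{mod}\ N))
$$
and by linearity between these points. Its two slopes are
$$
\alpha=\frac{\gamma+M}{M(\gamma+1)}\leq1\qquad\text{and}\qquad M\alpha\geq1.
$$
Outside a discrete set of values of $y$, put
$$
\beta(y)=\sum_s\Phi_s'(\psi_s(y)),\qquad\beta_j(y)=\sum_s(\Phi_s^j)'(\psi_s(y)).
$$
We claim that
\begin{equation}\label{slopes}
\beta_j(y)\geq\kappa\beta(y)\quad\text{if}\quad i-\eps<y<i+1,\quad j\equiv i\ (\mathrm{mod}\ N+1).
\end{equation}
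Indeed, let $l<y<l+1$, so that $l=i$ or $l=i-1$. The $N$ maxima $\Phi_s(\psi_s(y))$ are attained by $L_l,\dots,L_{l+N-1}$. Hence
\begin{equation}\label{beta}
\beta(y)=\kappa^l\,\frac{\gamma-1}{\kappa-1}.
\end{equation}
Among these $N$ indices, only $i$ is congruent to $j$ modulo $N+1$. Since $y>i+1-\tau'$, in passing from $\beta$ to $\beta_j$ the line $L_i$ is replaced by $L_{i+N}$. Therefore $\beta_j(y)=\beta(y)+(\gamma-1)\kappa^i$, and \eqref{slopes} follows from~\eqref{beta}.

\medskip
\emph{Step 2. Subharmonic functions.}
Let $\delta\in(0,1)$ be small and let $\rho$ be large. They will be chosen in this order. In $\CC\setminus\{0\}$ we use the coordinates
$$
t=\rho\log|z|,\qquad\theta=\arg z.
$$
Put $\chi(\theta)=\sin^2(N\theta/2)$ and $I_s=[2\pi s/N,2\pi(s+1)/N]$. Define $V_j(0)=0$ and
\begin{equation}\label{Vj}
V_j=\chi\,\Phi_{s,j}(t-\eps\chi)+\delta\kappa^t,\qquad\theta\in I_s.
\end{equation}
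The functions $V=\max_jV_j$ and $V^j=\max_{l\neq j}V_l$ have the same form, with $\Phi_s$ and $\Phi_s^j$ in place of $\Phi_{s,j}$. All of them are homogeneous, with $q=e^{N(N+1)/\rho}$ and $\lambda=\rho\log\kappa$.

Since $\chi=\chi'=0$ at the endpoints of $I_s$, the rays separating the sectors carry no mass. Thus, for a function of the form~\eqref{Vj} built from a convex function $\Phi$, the Laplacian divided by $2\pi$ is the measure
\begin{equation}\label{riesz}
\frac\rho{2\pi}\Bigl\{\chi\Bigl(1+\frac{\eps^2\chi'^2}{\rho^2}\Bigr)\Phi''(t-\eps\chi)
+\bigl(\delta\log^2\kappa+O(\rho^{-2})\bigr)\kappa^t\Bigr\}\,dt\,d\theta.
\end{equation}
It is positive for large $\rho$. The origin is removable, so $V_j$, $V$ and $V^j$ are subharmonic in $\CC$. Let $\mu^*$ and $\nu_j^*$ be the Riesz measures of $V$ and $V^j$.

\medskip
\emph{Step 3. The mapping.}
After a rotation of the sphere we may assume that all $a_j$ are finite. By the Lemma there are entire functions $G_j\sim V_j$. Put
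\begin{equation}\label{quot}
F=\frac{F_1}{F_0},\qquad F_1=\sum_{j=0}^Na_jc_jG_j,\qquad F_0=\sum_{j=0}^Nc_jG_j,
\end{equation}
where the $c_j$ are nonzero constants.

We can arrange that $F_0$ and $F_1$ have no common zeros. First translate the argument of $G_0$ so that it has no zeros in common with $G_1$. At a common zero $z$ of $F_0$ and $F_1$ we then have $G_j(z)G_l(z)\neq0$ for some $j\neq l$. The equations $F_0(z)=F_1(z)=0$ express $c_j$ and $c_l$ holomorphically through $z$ and the other $N-1$ constants. So the unsuitable vectors $(c_j)$ form a null set in $\CC^{N+1}$.

The pullback of $\sigma$ under $F$ is the Riesz measure of $\frac12\log(|F_0|^2+|F_1|^2)$. By the Lemma, the rescalings of this function tend to $V$. The $a_j$-points of $F$ are the zeros of
$$
F_1-a_jF_0=\sum_{l\neq j}(a_l-a_j)c_lG_l\sim V^j.
$$
Let $\mu^F$ and $\nu^F_{a_j}$ be the measures of Section~\ref{s1} for $F$. We conclude that, weakly as $k\to\infty$,
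\begin{equation}\label{weak}
q^{-k\lambda}\mu^F(q^k\,\cdot\,)\to\mu^*,\qquad q^{-k\lambda}\nu^F_{a_j}(q^k\,\cdot\,)\to\nu_j^*.
\end{equation}

For $\theta\in I_s$, set
$$
\Psi(y,\theta)=y+\min\{1,\chi/\delta\}\,\bigl(\psi_s(y-\eps\chi)-y+\eps\chi\bigr).
$$
This function is Lipschitz and does not depend on $\rho$. It satisfies $|\Psi-y|\leq N$, $\alpha\leq\Psi_y\leq M\alpha$ and $\Psi(y+N,\theta)=\Psi(y,\theta)+N$. Define a homeomorphism of $\CC$ by
$$
\varphi(re^{i\theta})=\exp\bigl(\rho^{-1}\Psi(\rho'\log r,\theta)+i\theta\bigr),\qquad\rho'=\frac\rho{\alpha\sqrt M}.
$$
If $K=1$, then $\varphi$ is the identity. If $K>1$, then in logarithmic coordinates the differential of $\varphi$ is triangular. One diagonal entry equals $1$, the other lies in $[M^{-1/2},M^{1/2}]$, and the remaining entry tends to zero uniformly as $\rho\to\infty$. Since $\sqrt M<K$, the map $\varphi$ is $K$-quasiconformal for large $\rho$. In both cases $f=F\circ\varphi$ is $K$-quasiregular and has finite order.

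\medskip
\emph{Step 4. Counting the preimages.}
The map $\varphi$ sends the disk $|z|<r$ onto
$$
D_y=\{t<\Psi(y,\theta)\}\cup\{0\},\qquad y=\rho'\log r.
$$
We integrate~\eqref{riesz} over $D_y$ and over $\overline{D_y}$. Where $\chi\geq\delta$, we have $\Psi-\eps\chi=\psi_s(y-\eps\chi)$. The angles with $\chi<\delta$ contribute $O(\delta\kappa^y)$ to the expressions below. The corners of the convex functions affect only finitely many of the remaining angles, because $\chi$ takes each value finitely often. Thus
\begin{align*}
\frac{2\pi}\rho\,\mu^*(\overline{D_y})&=\int_{I_0}\chi\,\beta(y-\eps\chi)\,d\theta+O\bigl((\delta+\rho^{-2})\kappa^y\bigr),\\
\frac{2\pi}\rho\,\nu_j^*(D_y)&=\int_{I_0}\chi\,\beta_j(y-\eps\chi)\,d\theta+O\bigl((\delta+\rho^{-2})\kappa^y\bigr),
\end{align*}
with constants independent of $y$, $\delta$ and $\rho$. By~\eqref{beta}, the first integral is comparable to $\kappa^y$.

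Fix $\kappa_1\in(\kappa_0,\kappa)$, and apply~\eqref{slopes} with $i$ equal to the integer part of $y$. For small $\delta$ and large $\rho$ we obtain
\begin{equation}\label{model}
\max_j\nu_j^*(D_y)\geq\kappa_1\mu^*(\overline{D_y})>0\quad\text{for every }y\in\RR.
\end{equation}

Now let $r_m\to\infty$ be arbitrary. Write $\rho'\log r_m=k_mN(N+1)+y_m$, where $k_m\in\ZZ$ and $0\leq y_m<N(N+1)$. Passing to a subsequence, we may assume that $y_m\to y$. The image of the disk $|z|<r_m$ under $\varphi$ is $q^{k_m}D_{y_m}$. Hence~\eqref{weak} shows that, for the mapping $f$,
$$
\liminf_{m\to\infty}q^{-k_m\lambda}n(r_m,a_j)\geq\nu_j^*(D_y),\qquad
\limsup_{m\to\infty}q^{-k_m\lambda}A(r_m)\leq\mu^*(\overline{D_y}).
$$
Together with~\eqref{model}, this gives
$$
\liminf_{r\to\infty}\frac{\max_jn(r,a_j)}{A(r)}\geq\kappa_1>\kappa_0.
$$
Theorem~\ref{t2} is proved.

\section{Proof of Theorem~\ref{t3}}\label{s5}

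We construct a function which is close to very large constants on certain annular sectors. These sectors contribute much more to $T(r,f)$ than to $T(r,f')$. All poles will have high multiplicity, so differentiation hardly changes their contribution.

\medskip
\emph{Step 1. Subharmonic functions.}
Let $\eta>0$ be small. Put $L=\log(1/\eta)$ and $P=L+1$. Let $N$ be a large integer, and for $i\in\ZZ$ set
$$
t_i=\frac{iP}N,\qquad I_i=\Bigl(\frac{2\pi i}N,\frac{2\pi(i+1)}N\Bigr)\pmod{2\pi}.
$$
Choose a smooth function $0\leq\chi(\theta)\leq1$ of period $2\pi/N$ which vanishes near the endpoints of the arcs $I_i$ and has mean value at least $1-\eta$. Let $\chi_i$ equal $\chi$ on $I_i$ and $0$ elsewhere. The function
$$
Z(s)=(s+1)^+-(1+\tau^{-1})s^++\tau^{-1}(s-\tau)^+
$$
rises linearly from $0$ to $1$ on $[-1,0]$, falls linearly to $0$ on $[0,\tau]$, and vanishes elsewhere.

In the coordinates $t=\rho\log|z|$, $\theta=\arg z$, define
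\begin{align*}
V&=(1+\tau^{-1})\sum_i\chi_i\,e^{t_i}(t-t_i)^++\eta e^t,\\
w&=\sum_i\chi_i\,e^{t_i}Z(t-t_i)+(1-\chi+2\eta)e^t.
\end{align*}
These functions are nonnegative and homogeneous, with $q=e^{P/\rho}$ and $\lambda=\rho$. In the sum $V+w$ the terms containing $(t-t_i)^+$ cancel. Hence both $U=V$ and $U=V+w$ satisfy $U_{tt}\geq\eta e^t$ and $|U_{\theta\theta}|\leq Ce^t$, with $C$ independent of $\rho$. We fix $\rho$ so large that $V$ and $V+w$ are subharmonic. Then so is
$$
W=V+w+2\eta e^t.
$$

The annular sectors
$$
R_i=\{t_i<t<t_i+L,\ \theta\in I_i\}
$$
are pairwise disjoint. On $\partial R_i$ we have $w>e^{t_i}$: for $t=t_i$ because $Z(0)=1$, on the radial sides because $\chi=0$, and for $t=t_i+L$ because $\eta e^L=1$. Therefore
$$
E_i=\{z\in R_i:\ w(z)\leq e^{t_i}\}
$$
is compact. Choose smooth functions $0\leq\zeta_i\leq1$ with compact support in $R_i$ and equal to $1$ near $E_i$, in such a way that $\zeta_{i+N}(qz)=\zeta_i(z)$. Put
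$$
\Xi=\sum_{i\geq0}\exp(e^{t_i})\,\zeta_i.
$$
Since $w>e^{t_i}$ on the support of $\nabla\zeta_i$, we have $|\bar\partial\,\Xi|\leq Ce^w$.

\medskip
\emph{Step 2. The meromorphic function.}
Let $m$ be a large integer. By the Lemma there are entire functions $G\sim V/m$ and $G_1\sim W$.

We use H\"ormander's theorem \cite[Theorem~4.4.2]{Ho2}: if $U$ is subharmonic in $\CC$ and $\int|g|^2e^{-2U}<\infty$, then the equation $\bar\partial\alpha=g$ has a solution with
\begin{equation}\label{horm}
\int|\alpha|^2e^{-2U}(1+|z|^2)^{-2}<\infty.
\end{equation}
We apply it with $U=V+w+\eta|z|^\rho=W-\eta|z|^\rho$ and $g=G^m\bar\partial\,\Xi$. This is legitimate, since $\log|g|\leq V+w+o(|z|^\rho)$. The function
$$
H=\Xi G^m-\alpha+G_1+c
$$
is entire. Choose the constant $c$ so that $H$ does not vanish at the zeros of $G$, and put
$$
f=H/G^m.
$$

Let $z_0\neq0$. Put $c_k=\exp(q^{k\rho}e^{t_i})$ if $z_0\in E_i$ for some $i$, and $c_k=0$ otherwise. There is a disk $\Delta$ about $z_0$ such that $|\Xi-c_k|\leq e^w$ on $q^k\Delta$ for all large $k$. Write
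\begin{equation}\label{split}
H=c_kG^m+G_1+F_k,\qquad F_k=(\Xi-c_k)G^m-\alpha+c.
\end{equation}
The function $F_k$ is entire. We estimate it by the mean value inequality on disks of radius $1$, using~\eqref{horm}. The oscillation of a homogeneous function on such a disk is $o(|z|^\rho)$. After shrinking $\Delta$, we get
\begin{equation}\label{Fk}
\log|F_k|\leq W-\eta|z|^\rho+o(|z|^\rho)\quad\text{on }q^k\Delta.
\end{equation}

Define $D=(e^{t_i}-w-2\eta e^t)^+$ on each $R_i$, and $D=0$ elsewhere. This function is homogeneous and vanishes outside the sets $E_i$. On $R_i$ we have $W+D=\max\{W,V+e^{t_i}\}$. The set where $W=V+e^{t_i}$ has area zero, because for fixed $\theta$ the difference $W-V$ is a piecewise linear function of $t$ plus a positive multiple of $e^t$. Thus \eqref{split}, \eqref{Fk} and the Lemma show that $H\sim W+D$. Since the zeros of $f$ are exactly those of $H$, Jensen's formula gives
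\begin{equation}\label{Tf}
T(r,f)\geq\langle\log|H|\rangle_r-O(1)=\langle W\rangle_r+\langle D\rangle_r+o(r^\rho).
\end{equation}
Also $T(r,f)=O(r^\rho)$, so $f$ is transcendental and has order $\rho$.

Next, $f'=H_1/G^{m+1}$, where $H_1=H'G-mHG'$. The function $H_1$ does not change if $c_kG^m$ is subtracted from $H$. We use \eqref{split}, \eqref{Fk} and Cauchy's estimates, and cover the annulus $1\leq|z|\leq q$ by finitely many disks $\Delta$. This yields
$$
\log|H_1|\leq W+V/m+o(|z|^\rho),\qquad z\to\infty.
$$
Since $V\leq W$, it follows that
\begin{equation}\label{Tfprime}
T(r,f')\leq\bigl\langle\log\max\{|H_1|,|G|^{m+1}\}\bigr\rangle_r+O(1)
\leq\Bigl(1+\frac1m\Bigr)\langle W\rangle_r+o(r^\rho).
\end{equation}

\medskip
\emph{Step 3. The circular means.}
We have
$$
W=\sum_i\chi_i\,e^{t_i}\bigl((t-t_i+1)^++\tau^{-1}(t-t_i-\tau)^+\bigr)+(1-\chi+5\eta)e^t.
$$
On $R_i$ only the $i$th term of the sum defining $w$ can be nonzero. Hence
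$$
D\geq e^{t_i}\bigl(1-Z(t-t_i)\bigr)-(1-\chi+4\eta)e^t\quad\text{on }R_i.
$$
After averaging over $\theta$, the sums over $i$ become Riemann sums in $s=t-t_i$ with step $P/N$. Therefore
\begin{align*}
Pr^{-\rho}\langle W\rangle_r&\leq\int_\RR e^{-s}\bigl((s+1)^++\tau^{-1}(s-\tau)^+\bigr)\,ds+6\eta P+\eps_N,\\
Pr^{-\rho}\langle D\rangle_r&\geq\int_0^Le^{-s}\bigl(1-Z(s)\bigr)\,ds-5\eta P-\eps_N.
\end{align*}
Here $\eps_N$ does not depend on $r$ or $\rho$, and $\eps_N\to0$ as $N\to\infty$ with $\eta$ fixed.

The first integral equals $e+e^{-\tau}/\tau$. The second is at least $(1-e^{-\tau})/\tau-\eta$. Moreover, $\eta P\to0$ as $\eta\to0$. Take $\eta$ small, and then $N$ and $m$ large. By \eqref{Tf} and~\eqref{Tfprime}, the lower limit of $T(r,f)/T(r,f')$ then exceeds any prescribed number smaller than
$$
1+\frac{(1-e^{-\tau})/\tau}{e+e^{-\tau}/\tau}=\frac{e\tau+1}{e\tau+e^{-\tau}}.
$$
For $\tau=3/4$ this equals $1.2101\ldots$. Theorem~\ref{t3} is proved.

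\end{document}
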